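\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Disproof of the Gorenstein Interval Conjecture]{Disproof of the Gorenstein Interval Conjecture,\\ and a classification in low socle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zanello's Gorenstein Interval Conjecture (GIC) predicts that if two Gorenstein Hilbert functions differ in only one symmetric pair of entries, then all symmetric sequences between them are Gorenstein. Park, Stanley and Zanello proved it in socle degree $e\le 5$.

We show that the GIC is false in every socle degree $e\ge 10$, and in every codimension $r\ge 6$. In the positive direction, we determine explicitly all Gorenstein Hilbert functions with $e\le 5$. For $e=6,7$, we classify those that do not satisfy $h_1<h_2>h_3$, and prove the GIC for them. The common source of these results is a two-sided version, for Gorenstein algebras in characteristic zero, of Green's hyperplane restriction theorem.
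\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $A=R/I$ be a standard graded artinian quotient of a polynomial ring $R$ over $k$. Its \emph{Hilbert function} (HF) is the vector $h=(1,h_1,\dots,h_e)$, where $h_t=\dim_kA_t$ and $h_e$ is the last nonzero value. One calls $h_1$ the \emph{codimension} and $e$ the \emph{socle degree}. The algebra is \emph{level} if its socle, the annihilator of $A_1$, equals $A_e$, and it is \emph{Gorenstein} if moreover $h_e=1$. In that case the pairings $A_t\times A_{e-t}\to A_e\cong k$ are perfect. Hence $h$ is symmetric, and is determined by its entries up to degree
$$s=\lfloor e/2\rfloor .$$

Stanley \cite{St} described the Gorenstein HFs of codimension at most three, and found the first nonunimodal example, $(1,13,12,13,1)$. No general description is known, and even socle degree four has resisted a long series of attempts; see \cite{AMS,BGIZ,MNZ1,MZ1}. As a substitute for a description, Zanello \cite{Za} proposed the following regularity property.

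\begin{conjecture}\emph{(Gorenstein Interval Conjecture (GIC))}.
Let $h^-$ and $h^+$ be Gorenstein HFs of socle degree $e$ that agree outside degrees $i$ and $e-i$. Then every symmetric integer sequence $h$ with $h^-\le h\le h^+$ is a Gorenstein HF.
\end{conjecture}

To our knowledge, the best result so far is that of Park, Stanley and Zanello \cite{PSZ}, who established the GIC for $e\le5$. They did so by showing that the least possible $h_2$ is a nondecreasing function of $h_1$, without computing that function.

In this paper we compute it. More generally, for all $e$ and $1\le i<s$, we find the exact least value of $h_{i+1}$ in terms of $h_i$ (Theorem \ref{least}). This replaces the interval property for $e\le5$ by a complete list of the Gorenstein HFs (Corollary \ref{45}). For $e=6,7$, we classify the Gorenstein HFs with $h_2\le\max(h_1,h_3)$, which include all the unimodal ones, and we prove the GIC for them (Theorem \ref{67} and Corollary \ref{gic67}).

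We then show that the conjecture is false in general. It fails in each socle degree $e\ge10$ and in each codimension at least six, and the gaps can be arbitrarily long (Corollary \ref{false}). For instance,
\begin{equation}\label{ex}
(1,\,9,\,a,\,86,\,152,\,274,\,152,\,86,\,a,\,9,\,1)
\end{equation}
is a Gorenstein HF for $a=36$ and $a=39$, but not for $a=37$ or $a=38$. We do not decide the GIC for $e=8,9$, for the remaining sequences with $e=6,7$, or in codimensions four and five.

\section{Background and preliminary lemmas}

We use Macaulay's inverse systems in the following form (see \cite{IK}). A nonzero linear functional $\Phi$ on $R_e$ defines a Gorenstein quotient of $R$ of socle degree $e$, for which $h_t$ is the rank of the pairing $(f,g)\mapsto\Phi(fg)$ on $R_t\times R_{e-t}$.

Let $f_e(r)$ be the least $h_2$ among the Gorenstein HFs of codimension $r$ and socle degree $e$. Migliore, Nagel and Zanello \cite{MNZ1,MNZ2} determined its asymptotic growth. Their method combines the theorems of Macaulay and Green into a lower bound for $h_{i+1}$ in terms of $h_i$ (\cite{MNZ2}, Theorem 2.4). That bound, which is not always attained, is the closest predecessor of our Theorem \ref{least}. Exact values of $f_4$ and $f_5$ in various small codimensions were found in \cite{AMS,BGIZ,MZ1}. These two functions control everything in their socle degrees, by the next result.

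\begin{lemma}\label{zan}\emph{(\cite{Za}; see \cite{PSZ}, Lemma 2.1)}.
For $e\in\{4,5\}$, there is a Gorenstein HF of socle degree $e$ with $h_1=r$ and $h_2=a$ if and only if $f_e(r)\le a\le\binom{r+1}2$.
\end{lemma}

An \emph{$O$-sequence} is the HF of a standard graded algebra, or an initial segment of one; we also allow the zero sequence. Given $n,d\ge1$, write $n=\sum_{l=l_0}^d\binom{a_l}{l}$ with $a_d>\dots>a_{l_0}\ge l_0\ge1$, and set
$$\partial_d(n)=\sum_{l=l_0}^d\binom{a_l-1}{l-1},\qquad \partial_d(0)=0.$$
Macaulay's theorem says that a sequence $(c_0,c_1,\dots)$ of nonnegative integers with $c_0\le1$ is an $O$-sequence if and only if $c_{d-1}\ge\partial_d(c_d)$ for all $d\ge1$ (\cite{BH}, Theorem 4.2.10, and \cite{BG}, Lemma 3.3). For $0\le j\le d$, put
$$\partial_{d,j}=\partial_{j+1}\circ\dots\circ\partial_d,\qquad \sigma_d(n)=\sum_{j=0}^{d-1}\partial_{d,j}(n),$$
where $\partial_{d,d}$ is the identity. Thus $\partial_{d,j}(n)$ is the least degree $j$ entry of an $O$-sequence whose degree $d$ entry is $n$.

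\begin{lemma}\label{num}
\emph{(a)} $\partial_{d,j}(n+1)-\partial_{d,j}(n)\in\{0,1\}$. In particular, $\partial_{d,j}(n)$, $\sigma_d(n)$ and $n-\partial_{d,j}(n)$ are nondecreasing in $n$.

\emph{(b)} If $n\le d+1$, then $\partial_{d,j}(n)=\min(n,j+1)$.

\emph{(c)} If $N=\binom ad$ with $a>d\ge2$, then $\partial_d(N-1)=\partial_d(N)=\binom{a-1}{d-1}$ and $\partial_d(N+1)=\partial_d(N)+1$.
\end{lemma}

\begin{proof}
The last entry of an $O$-sequence can always be lowered. All entries of positive degree can be raised by one, by adjoining a variable that annihilates the other variables. This gives (a). Parts (b) and (c) are read off the binomial expansions, which in (c) are $N-1=\sum_{l=1}^d\binom{a-d+l-1}{l}$ and $N+1=\binom ad+\binom{d-1}{d-1}$.
\end{proof}

We need the following case of Gotzmann's persistence theorem.

\begin{lemma}\label{gotz}\emph{(\cite{Go}; or \cite{BH}, Theorem 4.3.3)}.
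Let $I\subset R$ be generated in degrees at most $d+1$, where $d\ge1$. If $\dim_k(R/I)_t=\binom{n+t}{t}$ for $t=d$ and $t=d+1$, then the same holds for all $t\ge d$.
\end{lemma}

The last lemma is a form of the extension of Green's theorem \cite{Gr} due to Herzog and Popescu \cite{HP}. We include the short proof.

\begin{lemma}\label{powers}
Let $B$ be a standard graded algebra and $0\le a\le d$. For a general linear form $L$, the map $L^a:B_{d-a}\to B_d$ has rank at least $\partial_{d,d-a}(\dim_kB_d)$.
\end{lemma}

\begin{proof}
It suffices to find one such $L$. Write $B=k[x_1,\dots,x_r]/I$ in generic coordinates, and let $G$ be the reverse lexicographic initial ideal of $I$. Then $G$ is strongly stable, because the characteristic is zero, and $G:x_r^a$ is the initial ideal of $I:x_r^a$ (\cite{Ei}, 15.12, 15.20 and 15.23). So the rank of $x_r^a$ is the number of monomials $\mu$ of degree $d-a$ with $\mu x_r^a\notin G$. By strong stability, these include all degree $d-a$ divisors of the $\dim_kB_d$ monomials of degree $d$ outside $G$. Macaulay's theorem gives the stated bound on the number of such divisors.
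\end{proof}

\section{A two-sided restriction theorem and a construction}

We first prove the inequality behind all of our nonexistence results. We then give the construction that supplies all of our examples.

Let $A$ be Gorenstein with HF $h$ and socle degree $e$, and let $c=(c_0,c_1,\dots)$ be the HF of $A/LA$ for a general linear form $L$. For any $M\in A_1$, set $K_t(M)=\{x\in A_t: Mx=0\}$. This is the orthogonal complement of $MA_{e-t-1}$, so
\begin{equation}\label{dual}
K_t(M)\cong (A/MA)_{e-t}^*,
\end{equation}
compatibly with multiplication by elements of $A$. Computing the rank of $L:A_{t-1}\to A_t$ in two ways, we get an identity due to Stanley (see \cite{MNZ2}, Lemma 2.3):
\begin{equation}\label{diff}
h_t-h_{t-1}=c_t-c_{e+1-t}.
\end{equation}

\begin{theorem}\label{two}
With this notation, for $0\le i\le e-1$,
$$h_i\ \ge\ c_{e-i}+\sigma_{e-i}(c_{e-i})+\sigma_{i+1}(c_{i+1}).$$
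\end{theorem}

Without its last summand, this is a restatement of Green's theorem in degree $e-i$. The gain comes from the orthogonality of the kernels in a pencil of bilinear forms, which is familiar from Kronecker's theory of singular pencils (\cite{Ga}, Chapter XII). Kernels of general multiplication maps in Gorenstein algebras are also exploited in \cite{BFP}.

\begin{proof}
Let $\Omega\subset A_1\times A_1$ be the set of pairs $(M,L)$ such that $A/MA$ and $A/LA$ both have HF $c$, and
$$\dim_k\big(A/(M,L^a)\big)_d\le c_d-\partial_{d,d-a}(c_d)\qquad\text{for all }0\le a\le d\le e.$$
This set is open, and it is nonempty by Lemma \ref{powers}. Fix $(M,L)\in\Omega$. Then $(M+\lambda L,L)\in\Omega$ for all but finitely many $\lambda\in k$.

Put $d=e-i$. Choose distinct such scalars $\lambda_0,\dots,\lambda_d$, and set
$$M_a=M+\lambda_aL,\qquad W_a=K_i(M_0)+\dots+K_i(M_a),\qquad W_{-1}=0.$$
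The product $M_0\cdots M_{a-1}$ annihilates $W_{a-1}$, and acts on $K_i(M_a)$ as a nonzero scalar times $L^a$. By \eqref{dual}, the map $L^a:K_i(M_a)\to K_{i+a}(M_a)$ is the transpose of $L^a:(A/M_aA)_{d-a}\to(A/M_aA)_d$. Therefore
$$\dim_kW_a-\dim_kW_{a-1}\ \ge\ \dim_kL^aK_i(M_a)\ \ge\ \partial_{d,d-a}(c_d).$$
Summing over $a$, we see that $W=W_d\subset A_i$ has dimension at least $c_{e-i}+\sigma_{e-i}(c_{e-i})$.

Now repeat the construction in degree $j=e-1-i$, with scalars different from those already used. We obtain a subspace $W'\subset A_j$ of dimension at least $c_{i+1}+\sigma_{i+1}(c_{i+1})$. If $x\in K_i(M+\lambda L)$ and $y\in K_j(M+\mu L)$, then $(\lambda-\mu)Lxy=0$. Hence $W$ and $W'$ are orthogonal for the pairing
$$A_i\times A_j\to A_e,\qquad (x,y)\mapsto Lxy.$$
The left and right kernels of this pairing are $K_i(L)$ and $K_j(L)$, of dimensions $c_{e-i}$ and $c_{i+1}$. Modulo these kernels, it becomes a perfect pairing of spaces of dimension $h_i-c_{e-i}$. The images of $W$ and $W'$ are orthogonal there, and have dimensions at least $\sigma_{e-i}(c_{e-i})$ and $\sigma_{i+1}(c_{i+1})$. The sum of these two numbers is thus at most $h_i-c_{e-i}$.
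\end{proof}

The next construction combines two known devices: Stanley's trivial extensions \cite{St}, and the addition of powers of linear forms to an inverse system \cite{Ia}. Related constructions appear in \cite{BI,MNZ2,MZ2}, and the case $w=0$ of part (b) is due to Harima \cite{Ha}.

Let $e\ge2$, let $Q$ be a polynomial ring in $m$ variables, and let $\psi_1,\dots,\psi_\tau\in Q_{e-1}^*$, where $\tau\ge0$. For $0\le t\le e-1$, denote by $H(t)$ the rank, and by $\mathfrak a_t$ the left kernel, of
\begin{equation}\label{pair}
Q_t\times (Q_{e-1-t})^\tau\to k,\qquad (f,(g_l))\mapsto\sum_l\psi_l(fg_l).
\end{equation}

\begin{proposition}\label{build}
Each of the following formulas, for $1\le t\le s$, defines a Gorenstein HF of socle degree $e$.

\emph{(a)} $h_t=\binom{m+t-1}{t}+H(e-t)$, with $H$ as above.

\emph{(b)} $h_t=\sum_{j\le t}u_j+\sum_{j\le e-t}w_j$, where $u=(1,u_1,\dots,u_s)$ and $w=(w_0,\dots,w_{e-1})$ are $O$-sequences with $w_j\le u_j$ for $j\le s$.
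\end{proposition}

\begin{proof}
Given $\gamma\in Q_e^*$, define $\Phi$ on $Q[x_1,\dots,x_\tau]_e$ by
$$\Phi\Big(f+\sum_lx_lg_l\Big)=\gamma(f)+\sum_l\psi_l(g_l)\qquad(f\in Q_e,\ g_l\in Q_{e-1}),$$
and by $\Phi=0$ on $(x_1,\dots,x_\tau)^2$. Let $1\le t\le s$. In each of the degrees $j=t$ and $j=e-t$, split the forms modulo $(x_1,\dots,x_\tau)^2$ into $\mathfrak a_j$, a complement of $\mathfrak a_j$ in $Q_j$, and the part linear in the $x_l$. In suitable bases, and after deleting zero rows and columns from the third part, the pairing defined by $\Phi$ has matrix
$$\begin{pmatrix}\Gamma_t&*&0\\ *&*&N\\0&N'&0\end{pmatrix}.$$
Here $N$ and $N'$ are invertible of sizes $H(t)$ and $H(e-t)$, and $\Gamma_t$ is the matrix of $(f,g)\mapsto\gamma(fg)$ on $\mathfrak a_t\times\mathfrak a_{e-t}$. Hence
\begin{equation}\label{rank}
h_t=H(t)+H(e-t)+\operatorname{rank}\Gamma_t.
\end{equation}

(a) Choose $\dim_k\mathfrak a_t$ points with first coordinate $1$ such that evaluation at these points is bijective on $\mathfrak a_t$. Multiplying by a power of the first variable shows that evaluation is surjective on $\mathfrak a_{e-t}$. So, if $\gamma$ is the sum of the evaluations, $\Gamma_t$ has the largest possible rank, $\dim_k\mathfrak a_t=\binom{m+t-1}t-H(t)$. A general $\gamma$ has this property for all $t\le s$ at once, and \eqref{rank} gives (a).

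(b) The sequence $y=(u_0,\dots,u_s,w_{s+1},\dots,w_{e-1})$ is an $O$-sequence with $y\ge w$. The monomials outside the lex-segment ideals of $w$ and $y$ give finite order ideals $X\subset Y\subset\mathbb N^{u_1}$, with $w_j$ and $y_j$ elements of degree $j$. As in \cite{GGR}, regard $\alpha\in Y$ as the point $(1,\alpha)$. The HFs $H_X$ and $H_Y$ of these sets of points are the partial sums of $w$ and $y$. Indeed, the polynomials $\prod_l\binom{z_l}{\beta_l}$ with $|\beta|\le t$ form a basis of the polynomials of degree at most $t$. Those with $\beta\notin Y$ vanish on $Y$, and the others are independent on $Y$ by triangularity; the same holds for $X$.

Take $m=u_1+1$. Let the $\psi_l$ be the evaluations at the points of $X$, and let $\gamma$ be the sum of the evaluations at the points of $Y\setminus X$. Then $\mathfrak a_j=(I_X)_j$ and $H=H_X$. The image of $\mathfrak a_j$ in $k^{Y\setminus X}$ has dimension $H_Y(j)-H_X(j)$, so it is the whole space when $j\ge s$. Since $e-t\ge s$, we get $\operatorname{rank}\Gamma_t=H_Y(t)-H_X(t)$, and \eqref{rank} gives (b).
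\end{proof}

\section{The Gorenstein Hilbert functions of low socle degree}

We begin by showing that, in every socle degree, Theorem \ref{two} and Proposition \ref{build} match exactly for two consecutive entries. This settles $e\le 5$. We then turn to $e=6,7$.

\begin{theorem}\label{least}
Fix $e\ge4$, $1\le i<s$ and $r\ge1$. For $n\ge0$, put
$$\rho(n)=\sum_{j=0}^{e-i}\partial_{e-i,j}(n)+\sum_{j=0}^{i}\partial_{e-i,j}(n),$$
and let $n$ be the largest integer with $\rho(n)\le r$. Then the least value of $h_{i+1}$ among the Gorenstein HFs of socle degree $e$ with $h_i=r$ is
$$r-n+\partial_{e-i,i+1}(n).$$
\end{theorem}

\begin{proof}
Let $h$ be Gorenstein with $h_i=r$. Macaulay's theorem gives $c_{i+1}\ge\partial_{e-i,i+1}(c_{e-i})$. So Theorem \ref{two} implies $\rho(c_{e-i})\le r$, whence $c_{e-i}\le n$. By \eqref{diff} and Lemma \ref{num}(a),
$$r-h_{i+1}=c_{e-i}-c_{i+1}\le c_{e-i}-\partial_{e-i,i+1}(c_{e-i})\le n-\partial_{e-i,i+1}(n).$$

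For sharpness, take $w_j=\partial_{e-i,j}(n)$ for $j\le e-i$, and $w_j=0$ afterwards. Take $u_0=1$, $u_j=w_j$ for $2\le j\le s$, and $u_1=w_1+w_0-1+r-\rho(n)$. We have $u_1\ge w_1$, both when $n>0$ (so $w_0=1$) and when $n=0$ (so $\rho(n)=0$). Proposition \ref{build}(b) now gives a Gorenstein HF with $h_i=r$ and $h_{i+1}=r+w_{i+1}-n$.
\end{proof}

Taking $i=1$ and applying Lemma \ref{zan}, we obtain:

\begin{corollary}\label{45}
Let $e\in\{4,5\}$ and $r\ge1$, and let $n\ge 0$ be the largest integer such that
$$n+\sigma_{e-1}(n)+\sigma_2\big(\partial_{e-1,2}(n)\big)\le r.$$
Then $(1,r,a,r,1)$, respectively $(1,r,a,a,r,1)$, is a Gorenstein HF if and only if
$$r-n+\partial_{e-1,2}(n)\le a\le\binom{r+1}2.$$
\end{corollary}

Since $\rho$ is strictly increasing, $n$ grows by at most one when $r$ grows by one. By Lemma \ref{num}(a), $f_e$ is therefore nondecreasing. For $e=4,5$ this is equivalent to the GIC (\cite{PSZ}, Proposition 3.1), so the corollary contains the main result of \cite{PSZ}.

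\begin{example}
For $\delta=1,2,\dots,10$, the sequence $(1,r,r-\delta,r,1)$ is Gorenstein exactly when $r$ is at least
$$13,\ 20,\ 23,\ 24,\ 31,\ 34,\ 35,\ 38,\ 39,\ 40,$$
respectively. For $e=8$ and $h_3=77$, the introduction of \cite{MNZ2} leaves open whether $h_4=70$ can occur. Here $\rho(21)=76$ and $\rho(22)=84$, so the least value is $77-21+15=71$.

For $m\ge 2$ and $n=\binom{m+e-i-2}{e-i}$, we have $\rho(n)=\binom{m+i-1}i+\binom{m+e-i-1}{e-i}$, the degree $i$ entry of the HF of a full Perazzo algebra. By Theorem \ref{least}, each of the entries $h_2,\dots,h_s$ of that HF is the least possible given the preceding one. This implies the Full Perazzo Conjecture of \cite{BGIZ}, for which a different argument is presented in the preprint \cite{Ca}.
\end{example}

Now let $e\in\{6,7\}$, and let $h=(1,h_1,\dots,h_e)$ be a symmetric sequence of positive integers. Call $h$ \emph{tame} if $h_2\le\max(h_1,h_3)$. Set $\delta_1=\partial_3$, $\delta_2=\partial_{e-2,3}$ and $\delta_3=\partial_{e-1}$. A quadruple $z=(z_1,z_2,z_3,z_4)$ of nonnegative integers is \emph{admissible} if $z_j\ge\delta_j(z_{j+1})$ for $j=1,2,3$. A \emph{certificate} for $h$ is an admissible $z$ such that
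\begin{gather}
z_1-z_4=h_2-h_1,\qquad z_2-z_3=h_3-h_2,\label{E}\\
h_1\ge z_4+\sigma_{e-1}(z_4)+\sigma_2(z_1),\label{I1}\\
h_2\ge z_3+\sigma_{e-2}(z_3)+\sigma_3(z_2).\label{I2}
\end{gather}
As $z_4\le h_1$ and $z_3\le h_2$, the existence of a certificate is a finite numerical test. We record two consequences of \eqref{E}. If $z_4=0$, then \eqref{I1} is equivalent to $h_2\le\binom{h_1+1}2$. If $z_1=\delta_1(z_2)$, then $\sigma_3(z_2)=z_1+\sigma_2(z_1)$, so \eqref{I2} is equivalent to
\begin{equation}\label{I3}
h_1\ge z_4+z_3+\sigma_{e-2}(z_3)+\sigma_2(z_1).
\end{equation}
For admissible $z$, inequality \eqref{I3} implies \eqref{I1}.

\begin{theorem}\label{67}
A tame sequence of socle degree $6$ or $7$ is a Gorenstein HF if and only if it has a certificate.
\end{theorem}

\begin{proof}
If $h$ is Gorenstein, then $(c_2,c_3,c_{e-2},c_{e-1})$ is a certificate, by \eqref{diff} and Theorem \ref{two}.

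Conversely, take a certificate with $z_3+z_4$ minimal. We claim that $z_3=0$ or $z_1=\delta_1(z_2)$. Suppose $z_1>\delta_1(z_2)$. Then $z_4=0$, since otherwise we could lower $z_1$ and $z_4$ by one. Thus $h_2>h_1$, and tameness gives $h_3\ge h_2$. So $(z_1,z_2-z_3,0,0)$ is a certificate, and $z_3=0$ by minimality.

If $z_3=0$, then $z_4=0$, and $u=(1,h_1-1,z_1,z_2)$ is an $O$-sequence by \eqref{I1}. Proposition \ref{build}(b) with $w=0$ produces $h$.

If $z_3>0$, then $z_1=\delta_1(z_2)>0$. Put $w_j=\partial_{e-2,j}(z_3)$ for $j\le e-2$, and $w_{e-1}=z_4$. Put $u=(1,u_1,z_1,z_2)$, where $u_1=h_1-1-\sum_jw_j$. Inequality \eqref{I3} says that $u_1\ge\partial_2(z_1)$, so $u$ is an $O$-sequence. Since $u_3\ge w_3$, we have $u_j\ge\partial_{3,j}(w_3)=w_j$ for all $j\le3$. By \eqref{E}, Proposition \ref{build}(b) again produces $h$.
\end{proof}

\begin{corollary}\label{gic67}
In socle degrees $6$ and $7$, the GIC holds whenever $h^-$ and $h^+$ are tame.
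\end{corollary}

\begin{proof}
Let $h_i^+-h_i^-\ge2$, where $1\le i\le3$, and let $z^\pm$ be certificates for $h^\pm$. Every sequence between $h^-$ and $h^+$ is tame and satisfies $h_2\le\binom{h_1+1}2$. By induction on $h_i^+-h_i^-$, it is enough to certify one sequence strictly between them. Note that the right sides of \eqref{I1} and \eqref{I2} are nondecreasing in $z$.

Let $i=1$. We certify the sequence with $h_1=h_1^+-1$. If $z_4^+>0$, lower it by one. If $z_4^+=0$, then $h_1^-<h_2$, so $h_2\le h_3$, and $(z_1^++1,h_3-h_2,0,0)$ works.

Let $i=3$. For $j\ge0$, consider the entrywise minima
$$\min\big(z^-,\,z^++(j,j,j,j)\big)\quad\text{and}\quad\min\big(z^+,\,z^-+(j,j,j,j)\big).$$
They are admissible by Lemma \ref{num}(a), and they satisfy \eqref{I1}, \eqref{I2} and $z_1-z_4=h_2-h_1$. They form a chain from $z^-$ to $z^+$, each of whose steps adds or subtracts a $0/1$ vector. Hence $z_2-z_3$ takes all intermediate values along the chain.

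Let $i=2$, and write $z=z^-$ and $a=h_2^-$. We certify the sequence with $h_2=a+1$. Given \eqref{E}, condition \eqref{I2} can be rewritten without $h_2$, as
\begin{equation}\label{I4}
h_3\ge z_2+\sigma_3(z_2)+\sigma_{e-2}(z_3).
\end{equation}
If $z_4=0$, then $h_1\le a<h_2^+$, so $h_2^+\le h_3$, and $(z_1+1,h_3-a-1,0,0)$ works. If $z_4>0$ and $z_2>\delta_2(z_3)$, then $(z_1,z_2-1,z_3,z_4-1)$ works.

Finally, suppose $z_4>0$ and $z_2=\delta_2(z_3)$. The function $y-\delta_2(y)$ equals $a-h_3$ at $y=z_3$, and is at least $h_2^+-h_3$ at $y=z_3^+$. By Lemma \ref{num}(a), it equals $a+1-h_3$ for some $y$ with $z_3<y\le z_3^+$. Put $j=\max(0,\delta_1\delta_2(y)-z_1)$. The same lemma gives $j\le y-z_3$, and then shows that
$$(z_1+j,\ \delta_2(y),\ y,\ z_4+j-1)$$
is admissible. It satisfies \eqref{E}, and it satisfies \eqref{I4} by comparison with $z^+$. Condition \eqref{I1} follows by comparison with $z$ if $j=0$, and from \eqref{I3} if $j>0$.
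\end{proof}

\section{Disproof of the GIC in socle degree $e\ge10$}

We will define sequences with one free entry, and show that they can be Gorenstein only when that entry lies in a fixed residue class modulo an integer $\tau$. We will then realize two consecutive members of the class, using two embeddings of a disjoint union of $p$ rational curves of degree $q$.

Fix integers as in one of the rows of the following table.
$$\begin{array}{c|c|c|c|c|c|c|c}
 & e & p & q & \tau & m & i & v\\ \hline
\text{(I)} & 10 & 2&2&3&m\ge6&2&5\\
\text{(II)} & e\ge11 & 3&1&3\le\tau\le(e-2)/3&m\ge5&2&4\\
\text{(III)} & 14 & 4&1&2&m\ge4&3&9
\end{array}$$
Put $D=pq\le4$ and $P(t)=Dt+p$. Given an integer $\nu$, set $\nu_1=\tau$ and $\nu_i=\nu$, set $\nu_2=8$ in case (III), and set
$$\nu_t=\min\big(\tau P(t-1),\,P(e-t)\big)\qquad\text{for }i<t\le s.$$
Let $h(\nu)$ be the symmetric sequence of socle degree $e$ with $h_0=1$ and
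$$h_t=b_t+\nu_t\quad(1\le t\le s),\qquad\text{where } b_t=\binom{m+t-1}{t}.$$
In each case, $i<s-2$, $\tau P(i)\le P(e-i-1)$, and $P(e-s+2)\le\tau P(s-3)$. (In case (II) the last inequality follows from $e-s+3\le s+4\le3(s-2)$.) Consequently,
\begin{equation}\label{nu}
\nu_{i+1}=\tau P(i),\qquad\text{and}\qquad \nu_t=P(e-t)\ \text{ for } t=s-2,\,s-1,\,s.
\end{equation}

\begin{theorem}\label{divides}
If $h(\nu)$ is a Gorenstein HF, then $\tau$ divides $\nu$.
\end{theorem}

\begin{proof}
Let $A=R/I$ be Gorenstein with HF $h(\nu)$, where $R$ has $m+\tau$ variables. Extending scalars, we may assume that $k$ is algebraically closed. Let $L$ be a general linear form, and let $c$ be the HF of $A/LA$. Put $T=e-s+2\ge7$ and $\bar b_t=\binom{m+t-2}t$, so that $b_t=\bar b_0+\dots+\bar b_t$.

\smallskip
\emph{Step 1: $c_T=D$, $c_{s-1}=\bar b_{s-1}$ and $c_s=\bar b_s$.} By \eqref{diff} and \eqref{nu},
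\begin{equation}\label{cs}
c_{s-1}=\bar b_{s-1}+c_T-D,\qquad c_s=\bar b_s+c_{T-1}-D.
\end{equation}
Also, $c_{T-1}\ge\min(c_T,D)$ by Lemma \ref{num}(b).

Suppose that $c_T=D-y$ with $y\ge1$. Then $c_s\ge\bar b_s-y$, and parts (a) and (c) of Lemma \ref{num} give
$$c_{s-1}\ge\partial_s(\bar b_s-y)\ge\bar b_{s-1}-y+1,$$
contradicting \eqref{cs}.

Suppose that $c_T>D$. Then $c_{s-1}\ge\bar b_{s-1}+1$, so Lemma \ref{num} gives
$$\sigma_{s-1}(c_{s-1})\ge 1+\sum_{j=1}^{s-2}(\bar b_j+1)=b_{s-2}+s-2$$
and
$$c_T+\sigma_T(c_T)\ge\sum_{j=0}^T\min(D+1,j+1)=(D+1)(T+1)-\binom{D+1}2.$$
By Theorem \ref{two}, the sum of these two bounds is at most $h_{s-2}=b_{s-2}+DT+p$. This simplifies to $p\ge e+1-\binom D2$, which is impossible since $p\le4$, $D\le4$ and $e\ge10$.

Hence $c_T=D$, and \eqref{cs} gives $c_{s-1}=\bar b_{s-1}$ and $c_s\ge\bar b_s$. Macaulay's theorem then forces $c_s=\bar b_s$.

\smallskip
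\emph{Step 2: $A$ has an ideal $J$, generated by $\tau$ linear forms, with $\dim_kJ_t=\nu_t$ for $1\le t\le s$.} Let $I'$ be generated by the elements of $I$ of degree at most $s$. By Step 1 and Lemma \ref{gotz}, the HF of $R/(I',L)$ is $\bar b_t$ for all large $t$. So the general hyperplane section of $\operatorname{Proj}R/I'$ has dimension $m-2\ge1$ and degree one. Therefore $\operatorname{Proj}R/I'$ has dimension $m-1$ and degree one, and it contains a linear space $\Lambda$ of dimension $m-1$. The ideal $I_\Lambda$ is generated by $\tau$ linear forms and contains $I'$. Thus $J=I_\Lambda A$ satisfies $\dim_k(A/J)_t=b_t$ for $t\le s$, as desired.

\smallskip
\emph{Step 3: $B=A/(0:J)$ satisfies $\dim_kB_i\le P(i)$.} By Gorenstein duality, $(0:J)_t$ is the orthogonal complement of $J_{e-t}$, so $B_t\cong J_{e-t}^*$. Since $J$ is generated in degree one, $B$ has no socle in degrees below $e-1$. By \eqref{nu}, we have $\dim_kB_T=P(T)$ and $\dim_kB_{T-1}=P(T)-D$. On the other hand,
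$$\dim_k(B/LB)_T\le c_T=D.$$
So equality holds, and $L$ is injective on $B_{T-1}$. Every nonzero homogeneous element of lower degree has a nonzero multiple in $B_{T-1}$, so $L$ is injective in all lower degrees too. By Lemma \ref{num}(b), for $3\le t\le T$,
$$\dim_kB_t-\dim_kB_{t-1}=\dim_k(B/LB)_t\ge\min(D,t+1)=D.$$
As $i\ge2$, we conclude that $\dim_kB_i\le P(T)-D(T-i)=P(i)$.

\smallskip
\emph{Step 4: divisibility.} The generators of $J$ give a surjection of $B$-modules $B^\tau\to J$, which raises degrees by one. By \eqref{nu} and Step 3,
$$\dim_kJ_{i+1}=\tau P(i)\ge\tau\dim_kB_i,$$
so this map is injective on $(B_i)^\tau$. Its kernel in $(B_{i-1})^\tau$ is then annihilated by $B_1$, and hence is zero. Therefore $\nu=\dim_kJ_i=\tau\dim_kB_{i-1}$.
\end{proof}

\begin{proposition}\label{exist}
Both $h(\tau v)$ and $h(\tau(v+1))$ are Gorenstein HFs.
\end{proposition}

\begin{proof}
Let $C$ be the graded ring with $C_t=(k[y,z]_{qt})^p$ and componentwise multiplication, so that $\dim_kC_t=P(t)$. For a subspace $V\subset C_1$, let $V^t$ denote the span of the products of $t$ elements of $V$, with $V^0=k\cdot1$. For each $v'\in\{v,v+1\}$, we first find a subspace $V$ of dimension at most $m$, projecting onto each factor of $C_1$, such that
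$$\dim_kV^{i-1}=v'\qquad\text{and}\qquad V^i=C_i.$$

In case (I), take $V=C_1$ for $v'=6$. For $v'=5$, take
$$V=\big\langle(y^2,0),\,(z^2,0),\,(0,y^2),\,(0,z^2),\,(yz,yz)\big\rangle.$$
The products of two generators include $(\mu,0)$ and $(0,\mu)$ for every quartic monomial $\mu$.

In case (II), take $V=\{(f,g,f+g):f,g\in k[y,z]_1\}$ for $v'=4$. The products $(ff',0,ff')$, $(0,gg',gg')$ and $(0,0,fg)$ span $C_2$. For $v'=5$, take any five-dimensional space containing this one.

In case (III), take the four-dimensional space $V=\{(f,g,f+g,f+\theta g)\}$, where $\theta$ is an endomorphism of $k[y,z]_1$. If $\theta$ is multiplication by $2$, then $V^t=k[y,z]_t\otimes E_t$, where $E_t\subset k^4$ consists of the values of the binary forms of degree $t$ at $(1,0),(0,1),(1,1),(1,2)$. So $\dim_kV^2=9$ and $V^3=C_3$. If $\theta y=2y$ and $\theta z=3z$, then the products $(0,0,fg,f\cdot\theta g)$ span a space of dimension four, and $\dim_kV^2$ takes its largest possible value, $10$. By semicontinuity, a general $\theta$ gives both $\dim_kV^2=10$ and $V^3=C_3$.

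In all cases $VC_t=C_{t+1}$, because $V$ projects onto each factor. Hence $V^t=C_t$ for all $t\ge i$.

Next, take general functionals $\phi_1,\dots,\phi_\tau$ on $k[y,z]_{q(e-1)}$. They define a compressed level algebra \cite{Ia}. That is, for all $a+b=q(e-1)$, the pairing $(f,(g_l))\mapsto\sum_l\phi_l(fg_l)$ on $k[y,z]_a\times(k[y,z]_b)^\tau$ has maximal rank. Define $\psi_l$ on $C_{e-1}$ by $\psi_l(f_1,\dots,f_p)=\sum_j\phi_l(f_j)$. The corresponding pairing
\begin{equation}\label{C}
C_{e-t}\times(C_{t-1})^\tau\to k
\end{equation}
is a direct sum of $p$ copies of one of those above, so it has maximal rank, $\min(P(e-t),\tau P(t-1))$.

Let $Q$ be a polynomial ring in $m$ variables. Map $Q_1$ onto $V$, and pull the $\psi_l$ back to $Q_{e-1}$. For $1\le t\le s$, the number $H(e-t)$ defined by \eqref{pair} is the rank of \eqref{C} restricted to $C_{e-t}\times(V^{t-1})^{\oplus\tau}$. If $t>i$, this rank is $\nu_t$. If $t\le i$, then $\tau P(t-1)\le P(e-t)$, so \eqref{C} has no right kernel and $H(e-t)=\tau\dim_kV^{t-1}$. Thus $H(e-t)=\nu_t$ for all $1\le t\le s$, with $\nu=\tau v'$. Proposition \ref{build}(a) completes the proof.
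\end{proof}

\begin{corollary}\label{false}
The GIC fails in socle degree $e$ and codimension $r$ whenever $e\ge10$ and $r\ge9$. In socle degree $14$, it fails in every codimension $r\ge6$. Moreover, for each $e\ge11$, there is a counterexample with $\lfloor(e-5)/3\rfloor$ consecutive missing values.
\end{corollary}

\begin{proof}
The sequences $h(\tau v)$ and $h(\tau(v+1))$ have codimension $m+\tau$, and differ only in degrees $i$ and $e-i$. They are Gorenstein by Proposition \ref{exist}, while none of the $\tau-1$ sequences between them is, by Theorem \ref{divides}. The first assertion follows from cases (I) and (II) with $\tau=3$, and the second from case (III). The last follows from case (II) with $\tau=\lfloor(e-2)/3\rfloor$.
\end{proof}

Case (I) with $m=6$ is the example \eqref{ex}. Case (III) with $m=4$ shows that
$$(1,\,6,\,18,\,a,\,67,\,96,\,120,\,152,\,120,\,96,\,67,\,a,\,18,\,6,\,1)$$
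is Gorenstein for $a=38$ and $a=40$, but not for $a=39$. Both examples are unimodal, so the GIC fails even among unimodal HFs. By Corollary \ref{gic67} and \cite{PSZ}, this cannot happen for $e\le7$.

\begin{thebibliography}{99}

\bibitem{AMS} J. Ahn, J. Migliore and Y.-S. Shin: \emph{Green's theorem and Gorenstein sequences}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1609.04650.

\bibitem{BI} D. Bernstein and A. Iarrobino: \emph{A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra \textbf{20} (1992), 2323--2336.

\bibitem{BGIZ} L. Bezerra, R. Gondim, G. Ilardi and G. Zappal\`a: \emph{On minimal Gorenstein Hilbert functions}, arXiv:2206.05572.

\bibitem{BG} A.M. Bigatti and A.V. Geramita: \emph{Level algebras, lex segments and minimal Hilbert functions}, Comm. Algebra \textbf{31} (2003), 1427--1451.

\bibitem{BFP} D. Bricalli, F.F. Favale and G.P. Pirola: \emph{A theorem of Gordan and Noether via Gorenstein rings}, arXiv:2201.07550.

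\bibitem{BH} W. Bruns and J. Herzog: \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press (1998).

\bibitem{Ca} A. Capasso: \emph{CW-complexes and minimal Hilbert vector of graded Artinian Gorenstein algebras}, arXiv:2502.13276.

\bibitem{Ei} D. Eisenbud: \emph{Commutative algebra with a view toward algebraic geometry}, Springer (1995).

\bibitem{Ga} F.R. Gantmacher: \emph{The theory of matrices}, Vol. 2, Chelsea (1959).

\bibitem{GGR} A.V. Geramita, D. Gregory and L. Roberts: \emph{Monomial ideals and points in projective space}, J. Pure Appl. Algebra \textbf{40} (1986), 33--62.

\bibitem{Go} G. Gotzmann: \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem{Gr} M. Green: \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}, Springer (1989), 76--86.

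\bibitem{Ha} T. Harima: \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3631--3638.

\bibitem{HP} J. Herzog and D. Popescu: \emph{Hilbert functions and generic forms}, Compositio Math. \textbf{113} (1998), 1--22.

\bibitem{Ia} A. Iarrobino: \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem{IK} A. Iarrobino and V. Kanev: \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer (1999).

\bibitem{MNZ1} J. Migliore, U. Nagel and F. Zanello: \emph{On the degree two entry of a Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2755--2762.

\bibitem{MNZ2} J. Migliore, U. Nagel and F. Zanello: \emph{Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra \textbf{321} (2009); arXiv:0801.1569.

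\bibitem{MZ1} J. Migliore and F. Zanello: \emph{Stanley's nonunimodal Gorenstein $h$-vector is optimal}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1--9.

\bibitem{MZ2} J. Migliore and F. Zanello: \emph{Unimodal Gorenstein $h$-vectors without the Stanley--Iarrobino property}, arXiv:1612.05522.

\bibitem{PSZ} S.G. Park, R.P. Stanley and F. Zanello: \emph{Proof of the Gorenstein Interval Conjecture in low socle degree}, J. Algebra \textbf{523} (2019); arXiv:1804.08745.

\bibitem{St} R.P. Stanley: \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Za} F. Zanello: \emph{Interval Conjectures for level Hilbert functions}, J. Algebra \textbf{321} (2009), 2705--2715.

\end{thebibliography}

\end{document}
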